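\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ge}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\et}{\mathrm{\acute et}}

\title[Rational curves and stably rational reduction]{Rational curves and the Brauer group of varieties with stably rational reduction}
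\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth proper scheme over a valuation ring of mixed characteristic with algebraically closed fraction field $K$. Ambrosi and Valloni proved that $H^3_{\et}(X_K,\hat{\Z})$ has no torsion when the special fiber is stably rational. We give a short proof which uses neither $p$-adic Hodge theory nor crystalline cohomology, and which treats all primes at once. By deforming rational curves of the special fiber, we show that every Brauer class on $X_K$ is trivial \'etale locally on the model. Such a class extends to the model, where it is determined by its reduction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a smooth proper family, stable rationality does not pass from a special fiber to the geometric generic fiber (see \cite{HPT18} over $\C$ and \cite[Section 3]{AV25} in mixed characteristic). Some of its cohomological consequences do pass, and this paper is about one of them, the vanishing of the Artin--Mumford invariant.

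Throughout, $R$ is a valuation ring of mixed characteristic $(0,p)$ whose fraction field $K$ is algebraically closed, and $k$ is its residue field. For a scheme $S$ we write $\Br(S):=H^2_{\et}(S,\Gm)$. We give a new proof of the following result.

\begin{theorem}[Ambrosi--Valloni]\label{thm:main}
Let $X$ be a smooth proper $R$-scheme with $X_k$ stably rational. Then $\Br(X_K)=0$, and $H^3_{\et}(X_K,\Z_\ell)$ is torsion-free for every prime $\ell$, including $\ell=p$.
\end{theorem}

The main theorem of \cite{AV25} is the assertion for $\ell=p$, stated there for complete $R$. Its proof has two parts. The theorem of Bhatt--Morrow--Scholze \cite{BMS18} bounds the torsion of $H^3_{\et}(X_K,\Z_p)$ by that of $H^3_{\crys}(X_k/W)$, and the latter is shown to vanish by means of flat cohomology and the Cartier operator. Crystalline torsion in degree $3$ has since been shown to obstruct the decomposition of the diagonal \cite{AA25} and to be a birational invariant of smooth projective varieties \cite{PV26}. These results concern the second part, and \cite{BMS18} is still needed to get from them to $X_K$. The proof below dispenses with both parts. In particular, it neither uses nor reproves any statement about crystalline torsion.

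\subsection{Strategy}
Recall first one reason why a smooth proper rational variety over an algebraically closed field has no Brauer classes. Over its function field, a rational curve joins the generic point to a constant point. A Brauer class is constant along the curve and is zero at the constant point, so it is zero at the generic point.

We have no such curve over the function field of $X_K$. However, sufficiently positive rational curves on $X_k$ deform with prescribed endpoints, so we do have such curves \emph{\'etale locally on the model}, and this turns out to be enough. For a smooth variety $Y$, a morphism $f\colon\Pp^1\to Y$ is called \emph{very free} if $H^1(\Pp^1,f^*T_Y(-2))=0$.

\begin{theorem}\label{thm:dvr}
Let $V$ be a complete discrete valuation ring with fraction field $F$ and algebraically closed residue field $\kappa$. Let $\X$ be a smooth proper $V$-scheme with connected special fiber $Y$. Suppose that
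\begin{enumerate}
\item[(a)] for every $y\in Y(\kappa)$ there is a very free $f\colon \Pp^1_\kappa\to Y$ with $f(0)=y$;
\item[(b)] $\pi_1^{\et}(Y)$ is trivial;
\item[(c)] $H^2(Y,\Oo_Y)=0$.
\end{enumerate}
Then the restriction map $\Br(\X)\to\Br(\X_F)$ is bijective and the restriction map $\Br(\X)\to\Br(Y)$ is injective.
\end{theorem}

A smooth proper rational variety $Y$ over $\kappa$ satisfies (a) by Lemma \ref{lem:curves} below, (b) by \cite[XI, Corollaire 1.2]{SGA1}, and (c) by \cite[Theorem 1]{CR11}. It also has $\Br(Y)=0$ by \cite[Corollary 6.2.11]{CTS21}. The last two facts are inputs of \cite{AV25} as well. Theorem \ref{thm:dvr} then gives $\Br(\X_F)=0$, and Theorem \ref{thm:main} follows by a routine change of base ring, carried out in Section \ref{sec:end}.

\begin{remark}
The deformation argument is taken from the work of Koll\'ar--Szab\'o \cite{KS03} and Koll\'ar \cite{Kol04} on $R$-equivalence and zero-cycles. The smooth evaluation map of Section \ref{sec:one} appears in the proof of \cite[Theorem 3]{Kol04}. Comparing the generic point with a constant point through $R$-equivalence is familiar from the specialization method, where information travels in the opposite direction (see \cite[Section 4]{CT18}). The injectivity of $\Br(\X)\to\Br(Y)$ under (c) is known. It goes back to Grothendieck \cite[\S 3]{Gro68}, and we include the usual proof by gerbes (see \cite{BP21,KM23} for more general results).

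A different way to control $p$-torsion Brauer classes along the special fiber is Kato's refined Swan conductor, as developed by Bright and Newton \cite{BN23}. The observation of this paper is that rational curves trivialize a class near \emph{every} point of the special fiber, so that neither ramification theory nor purity for the Brauer group is required.
\end{remark}

\subsection{Application to the Noether problem}
Let $G$ be a finite $p$-group with faithful linear actions on $\Pp^n_K$ and $\Pp^n_k$. The quotient $\Pp^n_k/G$ is stably rational by theorems of Kuniyoshi and Gasch\"utz (see \cite{Gas59}). In contrast, Saltman \cite{Sal84} found groups $G$ for which the smooth proper models of $\Pp^n_K/G$ have nonzero Brauer group. As the Brauer group is a stable birational invariant of smooth proper varieties, Theorem \ref{thm:main} recovers the application given in \cite{AV25}.

\begin{corollary}[Ambrosi--Valloni]
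Suppose that a smooth proper model of $\Pp^n_K/G$ has nonzero Brauer group. Then no smooth proper $R$-scheme has generic fiber stably birational to $\Pp^n_K/G$ and special fiber stably birational to $\Pp^n_k/G$.
\end{corollary}

\section{Proof of Theorem \ref{thm:dvr}}

\subsection{Notation}
Let $V$, $F$, $\kappa$, $\X$ and $Y$ be as in Theorem \ref{thm:dvr}. Let $\pi\in V$ be a uniformizer, and let $i\colon Y\to\X$ and $j\colon\X_F\to\X$ be the inclusions. By properness, every nonempty closed subset of $\X$ meets $Y$. In particular the regular scheme $\X$ is connected, hence integral. We use three classical facts.
\begin{enumerate}
\item[(B1)] If $S$ is a regular integral noetherian scheme with function field $L$, then $\Br(S)\to\Br(L)$ is injective. In particular $\Br(S)$ is torsion \cite[\S 3.5]{CTS21}.
\item[(B2)] For every field $L$, the map $\Br(L)\to\Br(\Pp^1_L)$ is bijective \cite[\S 6.1]{CTS21}.
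\item[(B3)] A complete discretely valued field with algebraically closed residue field has trivial Brauer group \cite[X, \S 7]{Ser79}. Thus $\Br(F)=0$.
\end{enumerate}

\subsection{Preliminary reductions}
The map $\Br(\X)\to\Br(\X_F)$ is injective by (B1). The theorem therefore follows from the next three statements, which use (a), (b) and (c) respectively.
\begin{enumerate}
\item For every $\alpha\in\Br(\X_F)$, the \'etale morphisms $U\to\X$ with $\alpha|_{U_F}=0$ cover $\X$.
\item A class $\alpha\in\Br(\X_F)$ with this property comes from $\Br(\X)$.
\item A class $\beta\in\Br(\X)$ with $\beta|_Y=0$ is zero.
\end{enumerate}

\subsection{Studying the restriction maps}

\subsubsection{Proof of (1)}\label{sec:one}
It suffices to find such a $U$ whose image contains a given $y\in Y(\kappa)$, since an open subset of $\X$ containing $Y(\kappa)$ is all of $\X$. Choose $f$ as in (a). By Hensel's lemma, $f(\infty)$ lifts to a section $\sigma\in\X(V)$.

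Let $M$ be the functor sending a $V$-scheme $T$ to the set of $V$-morphisms $\Phi\colon\Pp^1_T\to\X$ with $\Phi(\infty)=\sigma_T$. It is an algebraic space locally of finite presentation over $V$, being a closed subspace of the space of all morphisms from $\Pp^1_V$ to $\X$ \cite[Tag 0D1C]{Stacks}. (It is a scheme if $\X$ is projective.) We claim that
$$e\colon M\longrightarrow\X,\qquad \Phi\longmapsto\Phi(0)$$
is smooth at the point $f\in M(\kappa)$.

We check the infinitesimal criterion. Let $A'\to A$ be a surjection of Artin local $V$-algebras with residue field $\kappa$, whose kernel $I$ has length one. Let $\Phi\in M(A)$ lift $f$, and let $x\in\X(A')$ lift $\Phi(0)$. We must extend $\Phi$ to $\Pp^1_{A'}$ with value $x$ at $0$ and value $\sigma$ at $\infty$. Since $\X/V$ is smooth, such extensions exist locally on $\Pp^1$, and they form a torsor under $f^*T_Y(-[0]-[\infty])\otimes_\kappa I$. This sheaf has no $H^1$ because $f$ is very free. Hence a global extension exists, which proves the claim.

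A smooth morphism has sections \'etale locally on its image. We thus obtain a connected affine scheme $U$, an \'etale morphism $u\colon U\to\X$ whose image contains $y$, and a $V$-morphism
$$\Phi\colon\Pp^1_U\longrightarrow\X\qquad\text{with}\qquad\Phi(0)=u,\quad\Phi(\infty)=\sigma_U.$$
The scheme $U$ is regular and integral, and its function field $L$ contains $F$. So $\Phi$ restricts to a morphism $\Pp^1_L\to\X_F$. By (B2), the pullback of $\alpha$ to $\Pp^1_L$ has the same value at $0$ and at $\infty$, that is,
$$(u_F^*\alpha)_L=(\sigma_F^*\alpha)_L\quad\text{in }\Br(L).$$
The right-hand side comes from $\Br(F)$, which is zero by (B3). Hence $\alpha|_{U_F}=0$ by (B1).

\subsubsection{Proof of (2)}
We work on the small \'etale site of $\X$. If $U\to\X$ is \'etale and $U$ is affine, then every line bundle on $U_F$ extends to the regular scheme $U$, so it is trivial locally on $U$. Thus $R^1j_*\Gm=0$, and the Leray spectral sequence gives an exact sequence
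$$H^2(\X,j_*\Gm)\longrightarrow\Br(\X_F)\longrightarrow H^0(\X,R^2j_*\Gm).$$
The assumption says that $\alpha$ maps to zero on the right. Hence it comes from $H^2(\X,j_*\Gm)$.

As $Y$ is the smooth divisor cut out by $\pi$, the order of vanishing along $Y$ gives an exact sequence of sheaves
$$0\longrightarrow\Gm\longrightarrow j_*\Gm\longrightarrow i_*\Z\longrightarrow0.$$
So the cokernel of $\Br(\X)\to H^2(\X,j_*\Gm)$ embeds in $H^2(Y,\Z)$. Since $Y$ is normal, $H^q(Y,\Q)=0$ for $q>0$, and therefore
$$H^2(Y,\Z)\simeq H^1(Y,\Q/\Z)=\mathrm{Hom}_{\mathrm{cont}}(\pi_1^{\et}(Y),\Q/\Z).$$
This group vanishes by (b), so $\alpha$ comes from $\Br(\X)$.

\subsubsection{Proof of (3)}
By (B1), $\beta$ is killed by some $N\geq1$. By the Kummer sequence in the flat topology, $\beta$ is the image of the class of a $\mu_N$-gerbe $\Ge\to\X$. Since $\mu_N$ is finite and flat, $\Ge$ is an algebraic stack proper over $V$. Call a line bundle on $\Ge$ \emph{twisted} if $\mu_N$ acts on it through the inclusion $\mu_N\subset\Gm$. For an $\X$-scheme $T$, one has $\beta|_T=0$ if and only if $\Ge_T$ carries a twisted line bundle \cite[Lemma 3.1.1.8]{Lie08}. In that case, tensoring with it identifies line bundles on $T$ with twisted line bundles on $\Ge_T$.

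Let $\X_n$ and $\Ge_n$ be the reductions modulo $\pi^{n+1}$. As $\beta|_Y=0$, there is a twisted line bundle $\Ll_0$ on $\Ge_0$. Suppose that it has been lifted to a twisted line bundle $\Ll_n$ on $\Ge_n$. The class $\beta$ is \'etale locally zero. So, as for ordinary line bundles, lifts of $\Ll_n$ to $\Ge_{n+1}$ exist \'etale locally on $Y$, any two are locally isomorphic, and the sheaf of automorphisms of a lift is
$$1+\pi^{n+1}\Oo_{\X_{n+1}}\simeq\Oo_Y.$$
The obstruction to a global lift thus lies in $H^2(Y,\Oo_Y)$, which is zero by (c). By induction we get a compatible system $(\Ll_n)_{n\geq0}$.

Grothendieck's existence theorem, in the form \cite[Theorem 1.4]{Ols05}, says that on an algebraic stack proper over $V$, every compatible system of coherent sheaves on the reductions comes from a coherent sheaf. Let $\Ll$ be the sheaf on $\Ge$ obtained from $(\Ll_n)$. The locus where $\Ll$ is a twisted line bundle is open. It contains $\Ge_0$, by Nakayama's lemma and Krull's intersection theorem, so by properness it is all of $\Ge$. Hence $\beta=0$. This proves (3), and with it Theorem \ref{thm:dvr}.\qed

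\section{Proof of Theorem \ref{thm:main}}

\subsection{A general lemma}
The following is a special case of a standard property of separably rationally connected varieties (see \cite[IV.3]{Kol96}). For rational varieties it has a direct proof.

\begin{lemma}\label{lem:curves}
Let $Y$ be a smooth proper rational variety over an algebraically closed field $\kappa$, and let $y\in Y(\kappa)$. Then there is a very free $f\colon\Pp^1_\kappa\to Y$ with $f(0)=y$.
\end{lemma}

\begin{proof}
We may assume that $d:=\dim Y\geq1$. Choose an affine neighborhood of $y$, and generators $b_1,\dots,b_r$ of its $\kappa$-algebra of functions which vanish at $y$. Inside this neighborhood, choose a nonempty open subset $Y^\circ$ isomorphic to a principal open subset $\{h\neq0\}$ of $\Aa^d$, and identify the two. The $b_i$ then become rational functions on $\Aa^d$ whose denominators are powers of $h$.

Let $a=(a_1,\dots,a_d)$ be indeterminates and put $\kappa'=\kappa(a)$. The set
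$$D:=\{\,g\in\kappa'(\!(t)\!)^d\ :\ h(g)\neq0\text{ and }b_i(g)\in t\kappa'[\![t]\!]\text{ for all }i\,\}$$
is $t$-adically open. It contains an element $g$ of $\kappa(\!(t)\!)^d$: take an integral curve in $Y$ which passes through $y$ and meets $Y^\circ$, and complete its normalization at a point above $y$. Hence, for $m\gg0$, it contains $g_0+t^ma$, where $g_0\in\kappa[t,t^{-1}]^d$ is the part of $g$ of degree less than $m$.

Now $g_0+t^ma$ is a $\kappa'(t)$-point of $Y^\circ$. By properness it extends to a morphism $\Pp^1_{\kappa'}\to Y$. This morphism sends $0$ to $y$, by the definition of $D$, and it sends $1$ to $g_0(1)+a\in Y^\circ(\kappa')$. Spreading out, we get a dense open $S\subset\Aa^d$ and a morphism
$$\Psi\colon\Pp^1\times S\longrightarrow Y\qquad\text{with}\qquad\Psi(0,a)=y,\quad\Psi(1,a)=g_0(1)+a\in Y^\circ.$$
Fix $s\in S(\kappa)$ and put $f:=\Psi(-,s)$. The derivative of $\Psi$ along $S$ at $s$ is a map $\Oo_{\Pp^1}^d\to f^*T_Y$ which vanishes at $0$ and is an isomorphism at $1$. It therefore induces an injection $\Oo_{\Pp^1}(1)^d\to f^*T_Y$ with torsion cokernel. So $H^1(\Pp^1,f^*T_Y(-2))$ is a quotient of $H^1(\Pp^1,\Oo(-1))^d=0$.
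\end{proof}

\subsection{End of the proof}\label{sec:end}
Let $X/R$ be as in Theorem \ref{thm:main}. We first show that $\Br(X_K)=0$. The projection $X_K\times\Pp^n_K\to X_K$ has a section, so it induces an injection on Brauer groups. Replacing $X$ by $X\times_R\Pp^n_R$, we may thus assume that $X_k$ is rational.

The scheme $X$ descends to a smooth proper scheme $X_B$ over a finitely generated subring $B\subset R$. Let $\mathfrak p$ be the kernel of $B\to k$. It contains $p$, so the noetherian local domain $B_{\mathfrak p}$ is not a field, and it is dominated by a discrete valuation ring $V_0\subset\Frac(B)$ \cite[II, 7.1.7]{EGA}. Let $\kappa$ be an algebraically closed field containing both $k$ and the residue field of $V_0$, compatibly over $B/\mathfrak p$. By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, followed by completion, $V_0$ is dominated by a complete discrete valuation ring $V$ with residue field $\kappa$. Put $F:=\Frac(V)$ and $\X:=X_B\otimes_BV$.

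The special fiber $Y=X_k\otimes_k\kappa$ of $\X$ is rational. By Lemma \ref{lem:curves} and the facts recalled after Theorem \ref{thm:dvr}, it satisfies (a), (b), (c) and $\Br(Y)=0$. For every finite extension $F'/F$, the integral closure of $V$ in $F'$ is a complete discrete valuation ring with residue field $\kappa$, so Theorem \ref{thm:dvr} gives $\Br(\X_{F'})=0$. Passing to the limit, $\Br(\X_{\overline F})=0$.

For a smooth proper variety $Z$ over an algebraically closed field of characteristic zero, $\Br(Z)$ is torsion, and for every $n\geq1$ there is the Kummer sequence
\begin{equation}\label{eq:kummer}
0\longrightarrow\NS(Z)/n\longrightarrow H^2_{\et}(Z,\mu_n)\longrightarrow\Br(Z)[n]\longrightarrow0.
\end{equation}
The first two groups are unchanged under an extension of algebraically closed ground fields, hence so is $\Br(Z)$. Both $X_K$ and $\X_{\overline F}$ are obtained by such an extension from the geometric generic fiber of $X_B$. Therefore $\Br(X_K)=0$.

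Finally, let $\ell$ be any prime. By \eqref{eq:kummer}, every element of $H^2_{\et}(X_K,\mu_\ell)$ is the class of a line bundle, so it lifts to $H^2_{\et}(X_K,\Z_\ell(1))$. The exact sequence
$$H^2_{\et}(X_K,\Z_\ell(1))\longrightarrow H^2_{\et}(X_K,\mu_\ell)\longrightarrow H^3_{\et}(X_K,\Z_\ell(1))[\ell]\longrightarrow0$$
then shows that its last term vanishes. Since $\Z_\ell(1)\simeq\Z_\ell$ over $K$, Theorem \ref{thm:main} follows.\qed

\begin{thebibliography}{BMS18}

\bibitem[AA25]{AA25} E. Ambrosi and G. Ancona, \emph{An Artin--Mumford criterion for conic bundles in characteristic two}, arXiv:2503.12979.

\bibitem[AV25]{AV25} E. Ambrosi and D. Valloni, \emph{Reduction modulo $p$ of Noether's problem}, Algebra Number Theory \textbf{19} (2025), no. 12; arXiv:2302.04153.

\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

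\bibitem[BN23]{BN23} M. Bright and R. Newton, \emph{Evaluating the wild Brauer group}, Invent. Math. \textbf{234} (2023), 819--891.

\bibitem[BP21]{BP21} F. Binda and M. Porta, \emph{GAGA problems for the Brauer group via derived geometry}, arXiv:2107.03914.

\bibitem[CR11]{CR11} A. Chatzistamatiou and K. R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory \textbf{5} (2011), 693--775.

\bibitem[CT18]{CT18} J.-L. Colliot-Th\'el\`ene, \emph{Introduction to work of Hassett--Pirutka--Tschinkel and Schreieder}, arXiv:1806.00598.

\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Ergeb. Math. Grenzgeb. (3) \textbf{71}, Springer, 2021.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} II and III, Publ. Math. IH\'ES \textbf{8} and \textbf{11} (1961).

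\bibitem[Gas59]{Gas59} W. Gasch\"utz, \emph{Fixk\"orper von $p$-Automorphismengruppen rein-transzendenter K\"orpererweiterungen von $p$-Charakteristik}, Math. Z. \textbf{71} (1959), 466--468.

\bibitem[Gro68]{Gro68} A. Grothendieck, \emph{Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem[HPT18]{HPT18} B. Hassett, A. Pirutka and Yu. Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math. \textbf{220} (2018), 341--365.

\bibitem[KM23]{KM23} A. Kresch and S. Mathur, \emph{Formal GAGA for gerbes}, arXiv:2305.19114.

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

\bibitem[Kol04]{Kol04} J. Koll\'ar, \emph{Specialization of zero cycles}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 689--708; arXiv:math/0205148.

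\bibitem[KS03]{KS03} J. Koll\'ar and E. Szab\'o, \emph{Rationally connected varieties over finite fields}, Duke Math. J. \textbf{120} (2003), 251--267.

\bibitem[Lie08]{Lie08} M. Lieblich, \emph{Twisted sheaves and the period-index problem}, Compos. Math. \textbf{144} (2008), 1--31.

\bibitem[Ols05]{Ols05} M. Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. \textbf{198} (2005), 93--106.

\bibitem[Sal84]{Sal84} D. J. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem[Ser79]{Ser79} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. \textbf{67}, Springer, 1979.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

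\end{thebibliography}

\end{document}
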